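\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sol}{\mathrm{sol}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{rhp}{Riemann-Hilbert Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Asymptotics and stability for coupled NLS equations]{Long-Time Asymptotics with Arbitrary Spectrum and the Sharp Range of Uniform Asymptotic Stability of Multi-Solitons for Coupled Nonlinear Schr\"odinger Equations}
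\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The focusing coupled nonlinear Schr\"odinger equation with any number of components is studied for initial data in $L^1\cap L^2$. Multiple eigenvalues, infinitely many eigenvalues and spectral singularities are all allowed. We expand the solution into a modulated multi-soliton and a radiation term, uniformly on every closed set of rays that avoids the spectral singularities. The error is explicit in terms of the data, and it is $o(t^{-3/4})$ for all data in $H^{1,1}$. It follows that a solution with weighted data approaches a multi-soliton at the rate $t^{-1/2}$ if and only if it has no spectral singularity. We then show that every multi-soliton is asymptotically stable. Finally, we prove that the uniform estimate $C\varepsilon t^{-1/2}$, for perturbations of size $\varepsilon$, holds near a given multi-soliton if and only if all its eigenvalues have multiplicity at most two.
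\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the long-time behavior of the focusing coupled nonlinear Schr\"odinger (CNLS) equation with $n\ge1$ components,
\begin{equation}\label{CNLS}
\ii q_t+\tfrac12q_{xx}+qq^\dagger q=0,\qquad q(x,0)=q_0(x),\qquad q(x,t)\in\C^{1\times n}.
\end{equation}
For $n=1$ this is the cubic NLS equation, and for $n=2$ it is the Manakov system \cite{Man}. The problem is globally well posed in $L^2$ by the argument of Tsutsumi \cite{Tsu}. We use the spaces
\[
L^{2,s}=\{f:\langle x\rangle^sf\in L^2(\R)\},\qquad H^{1,1}=H^1\cap L^{2,1},\qquad X=L^1\cap L^{2,1/2}.
\]
Thus $H^{1,1}\subset L^{2,s}\subset X$ for $1/2<s\le1$. A datum $q_0\in L^1$ has a scattering coefficient $a(\lambda)$, defined for $\im\lambda\ge0$. Its non-real zeros are the \emph{eigenvalues}, and its real zeros are the \emph{spectral singularities}.

The nonlinear steepest descent method of Deift and Zhou \cite{DZ93} was adapted to data in $H^{1,1}$ in \cite{DZ03,DP}. Its $\bar\partial$ version gives the error $\oo(t^{-3/4})$, as shown by Dieng and McLaughlin \cite{DM} for the defocusing equation and by Borghese, Jenkins and McLaughlin \cite{BJM} for the focusing one. For coupled equations we refer to Geng and Liu \cite{GL}, Huang, Ling and Zhang \cite{HLZ}, and Lin and Yan \cite{LY}. The work closest to ours is that of Huang, Ling and Su \cite{HLS}. For $n=2$ and $q_0\in H^{1,1}$ they expand the solution with error $\oo(t^{-3/4})$, assuming that $a$ has no real zero and that all its zeros are simple.

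Smoothness and decay do not imply these assumptions. Zhou \cite{Zhou} found Schwartz data with infinitely many eigenvalues accumulating at a spectral singularity. In the scalar case, multiple eigenvalues were treated by Wang, Chen and Fan \cite{WCF}, and the effect of an isolated spectral singularity was studied by Kamvissis \cite{Kam}. The authors of \cite{BJM} state the expectation that their expansion survives in every cone free of spectral singularities.

For the scalar equation, Cuccagna and Pelinovsky \cite{CP} proved the asymptotic stability of one soliton in a uniform form: a perturbation of size $\varepsilon$ in $L^{2,s}$, $s>1/2$, stays within $C\varepsilon t^{-1/2}$ of a nearby soliton for $t\ge T$, where $C$ and $T$ do not depend on the perturbation. Saalmann \cite{Saa} extended this to multi-solitons with simple eigenvalues. Koch and Tataru \cite{KT} proved orbital stability for all multiplicities. For the Manakov system, \cite{HLS} gives the rate $t^{-1/2}$ for perturbations in $H^{1,1}$, when the eigenvalues are simple and the velocities are distinct.

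This leaves two questions. What remains of the expansion when all spectral assumptions are dropped? And for which multi-solitons does the uniform stability estimate hold? We answer both.

To state the results, we describe a multi-soliton $q_{p,h}$ by a monic polynomial $p$, whose zeros are the eigenvalues, and a $\C^n$-valued norming function $h$, which matters only modulo $p$; see \eqref{soliton}. Multiplicities and velocities are arbitrary, and $p=1$ gives the zero solution. Put
\[
\xi=-\frac{x}{2t},\qquad \vartheta(\lambda)=\lambda x+\lambda^2t,\qquad \nu(s)=-\frac1\pi\log|a(s)|\ge0 .
\]
The error will be measured by
\begin{equation}\label{error}
\begin{gathered}
\omega(R)=\int_\R|q_0(y)|\min(1,R|y|)\dd y,\qquad \varpi(R)=R\int_R^\infty\frac{\omega(s)}{s^2}\dd s,\\
\cE(t)=t^{-1/2}\varpi(t^{-1/2})+\int_{|y|>\sqrt t}|q_0(y)|^2\dd y .
\end{gathered}
\end{equation}

\begin{theorem}\label{T1}
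Let $q_0\in L^1\cap L^2$, and let $K\subset\R$ be a closed set containing no spectral singularity. Only finitely many eigenvalues have real part in $K$; let $Z_0$ be any finite set of eigenvalues containing them. Let $p$ and $h$ be the polynomial and the norming function attached to $Z_0$ by \eqref{norming}. Then, as $t\to+\infty$, uniformly for almost all $x$ with $\xi\in K$,
\begin{equation}\label{expansion}
q(x,t)=q_{p,h_\xi}(x,t)+t^{-1/2}\bigl(B(\xi)P_1B(\xi)^\dagger\bigr)_{12}+\oo(\cE(t)).
\end{equation}
Here $b$ is the coefficient in \eqref{gram}, $B[\cdot,\cdot]$ is the Darboux matrix \eqref{recursion}, the $\xi$-dependent functions $a_R$ and $\delta$ are given by \eqref{aLR} and Lemma \ref{L-delta}, and
\begin{equation}\label{parameters}
\begin{gathered}
h_\xi=a_R^{-1}\delta h,\qquad B=B\Bigl[p,\binom1{\ee^{2\ii\vartheta}h_\xi}\Bigr],\qquad P_1=\begin{pmatrix}0&\alpha\\-\alpha^\dagger&0\end{pmatrix},\qquad \delta_0=\delta\Bigl(\xi+\frac1{2\sqrt t}\Bigr),\\
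\alpha=\frac{\ee^{\ii\pi/4-\pi\nu(\xi)/2}\,\Gamma(1-\ii\nu(\xi))}{\sqrt{2\pi}}\,r_0^\dagger,\qquad
r_0=\ee^{-2\ii t\xi^2}\,\frac{p(\xi)}{p(\xi)^*}\,\frac{\det\delta_0}{a(\xi)}\,\delta_0\,b(\xi).
\end{gathered}
\end{equation}
The matrices $B(\xi)$ and $\delta_0$ are unitary, and $|\alpha|^2=\nu(\xi)$. Moreover, $\cE(t)=o(t^{-1/2})$ if $q_0\in X$, and
\[
\cE(t)=o(t^{-1/4-s/2})\qquad\text{if }q_0\in L^{2,s},\quad \tfrac12<s<\tfrac32 .
\]
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 1]{HLS} one may take $K=\R$, and the error is $o(t^{-3/4})$ with no derivative of $q_0$ required. In general the spectral singularities form a compact null set, so \eqref{expansion} holds near almost every ray. In particular the expectation of \cite{BJM} is correct. We give no formula on the singular rays themselves. Appendix A shows that the exponent $1/4+s/2$ is optimal on balls of $H^1\cap L^{2,s}$, and that the last term of $\cE(t)$ cannot be omitted.
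\end{remark}

The next theorem shows that the singular rays must be excluded.

\begin{theorem}\label{T2}
Let $q_0\in X$. If $q_0$ has no spectral singularity, then the multi-soliton $q^+=q_{p,h^+}$ defined by \eqref{hplus} satisfies $\|q(t)-q^+(t)\|_{L^\infty}=\oo(t^{-1/2})$ as $t\to+\infty$. If $q_0$ has a spectral singularity, then $t^{1/2}\|q(t)-q^{\sol}(t)\|_{L^\infty}\to\infty$ for every multi-soliton $q^\sol$.
\end{theorem}

Our last result is the stability theorem, together with the exact range in which it is uniform.

\begin{theorem}\label{T3}
Let $q^\sol$ be any multi-soliton. There are $\varepsilon_0,C>0$ such that every $q_0$ with $\varepsilon:=\|q_0-q^\sol(0)\|_X\le\varepsilon_0$ is free of spectral singularities, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In all cases, $\displaystyle\limsup_{t\to+\infty}t^{1/2}\|q(t)-q^+(t)\|_{L^\infty}\le C\varepsilon$.
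\item If every eigenvalue of $q^\sol$ has multiplicity at most two, then
\begin{equation}\label{uniform}
\|q(t)-q^+(t)\|_{L^\infty}\le C\varepsilon\,t^{-1/2}\qquad\text{for all }t\ge1 .
\end{equation}
\item If some eigenvalue of $q^\sol$ has multiplicity at least three, there is $c_*>0$ with the following property. For every $T\ge1$, every neighborhood of $q^\sol(0)$ in the Schwartz class contains a datum $q_0$ such that
\[
\|q(T)-q^+(T)\|_{L^\infty}\ge c_*,
\]
and such that $q^+$ is the only multi-soliton with $\|q(t)-q^+(t)\|_{L^\infty}=\oo(t^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (c), near a triple eigenvalue the estimate \eqref{uniform} cannot be rescued by a stronger norm, a later starting time or another choice of $q^+$. To our knowledge this threshold is new even for $n=1$. Its origin is easy to see in that case. The radiation changes the norming constant at $\lambda_j$ into the value at $\lambda_j$ of the function $\lambda\mapsto h_{\re\lambda}(\lambda)$, which is Lipschitz but not holomorphic. Such a function has bounded holomorphic interpolants at two coalescing points, but in general not at three. The statements for $t\to-\infty$ follow from the symmetry $q(x,t)\mapsto q(x,-t)^*$.
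\end{remark}

Several tools come from earlier work. Eigenvalues are removed by Darboux matrices, as in \cite{DP,CP,HLZ,HLS}, and the local model is that of Its \cite{Its}. Cutting off the potential to bypass spectral singularities is an idea of Zhou \cite{Zhou}; see also \cite{BM}. We cut at $\pm\sqrt t$ and use the result in place of a $\bar\partial$ extension. The conjugating matrix $\delta$ is a divisor, in the sense of Potapov \cite{Pot}, of a block of the scattering matrix. For simple eigenvalues with distinct velocities, our definition of $q^+$ is the matching procedure of \cite{HLS}, which builds on \cite{CZ}.

The article is arranged as follows. Section 2 collects the scattering theory. Section 3 separates the solitons and carries out the conjugation. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5. Appendix A discusses sharpness.

\begin{remark}[Notation]
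We write $^*$ for complex conjugation, $^\dagger$ for the adjoint, $A^{-\dagger}=(A^\dagger)^{-1}$, and $|\cdot|$ for the operator norm. Matrices of size $n+1$ are split into blocks with $A_{11}$ scalar. Always $\lambda=u+\ii v$, so that $|\ee^{2\ii\vartheta}|=\ee^{-4t(u-\xi)v}$. The relation $w\equiv w'\pmod p$ means that $(w-w')/p$ is holomorphic near the zeros of $p$. A holomorphic matrix function on $\C_+$ is \emph{contractive} if its norm is at most one, and \emph{inner} if in addition its boundary values are unitary. A square contraction satisfies $|A^{-1}|\le|\det A|^{-1}$, and it is unitary if $|\det A|=1$.
\end{remark}

\section{Direct and inverse scattering transform}
The Lax pair of \eqref{CNLS} is
\begin{equation}\label{lax}
\Phi_x=(-\ii\lambda\Lambda+\ii Q)\Phi,\qquad
\Phi_t=\bigl(-\ii\lambda^2\Lambda+\ii\lambda Q+\tfrac12(Q_x+\ii Q^2)\Lambda\bigr)\Phi,\qquad Q=\begin{pmatrix}0&q\\q^\dagger&0\end{pmatrix},
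\end{equation}
where $\Lambda=\diag(1,-I_n)$. For a potential $q\in L^1\cap L^2$, the Jost matrix $\mu=(\mu_1,\mu_2)$ is defined by
\begin{equation}\label{volterra}
\begin{aligned}
\mu_{11}&=1+\ii\int_{-\infty}^xq\mu_{21}\dd y,&\mu_{12}&=-\ii\int_x^\infty\ee^{2\ii\lambda(y-x)}q\mu_{22}\dd y,\\
\mu_{21}&=\ii\int_{-\infty}^x\ee^{2\ii\lambda(x-y)}q^\dagger\mu_{11}\dd y,\qquad&\mu_{22}&=I-\ii\int_x^\infty q^\dagger\mu_{12}\dd y .
\end{aligned}
\end{equation}
Then $\mu\ee^{-\ii\lambda x\Lambda}$ solves the first equation of \eqref{lax}. We recall some standard facts; see \cite{APT}.
\begin{itemize}
\item The matrix $\mu$ is holomorphic in $\C_+$, continuous up to $\R$, and tends to $I$ as $\lambda\to\infty$. It is locally Lipschitz in $q\in L^1$, uniformly in $(x,\lambda)$.
\item Since $\partial_x(\mu_1^\dagger\mu_1)=-4v\mu_{21}^\dagger\mu_{21}$ and $\partial_x(\mu_2^\dagger\mu_2)=4v\mu_{12}^\dagger\mu_{12}$, both block columns are contractive. With \eqref{volterra} and Young's inequality this gives
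\begin{equation}\label{apriori}
|\mu_1|,|\mu_2|\le1,\qquad |\mu_{12}|,|\mu_{21}|\le\frac{\|q\|_{2}}{2\sqrt v},\qquad|\mu_{11}-1|,|\mu_{22}-I|\le\frac{\|q\|_2^2}{2v}.
\end{equation}
\item Let $a=\mu_{11}(+\infty)$, $D=\mu_{22}(-\infty)$ and, for real $\lambda$, $b=\lim_{x\to+\infty}\ee^{-2\ii\lambda x}\mu_{21}$. Then $\det\mu=\det D=a$, and on the real axis
\begin{equation}\label{gram}
\mu^\dagger\mu=\begin{pmatrix}1&b^\dagger\ee^{-2\ii\lambda x}\\b\,\ee^{2\ii\lambda x}&I\end{pmatrix},\qquad|a|^2+|b|^2=1,\qquad D^\dagger D=I-bb^\dagger .
\end{equation}
\end{itemize}
From now on $a,b,D$ belong to $q_0$. The zero set $Z$ of $a$ in $\overline{\C}_+$ is compact. As $a\in H^\infty$, the set $Z\cap\R$ is null and $\nu\in L^1_{\rm loc}$.

Note that $\varpi(R)=\int|q_0(y)|\,\ell(R|y|)\dd y$, where $\ell(s)=s(1-\log s)$ for $s\le1$ and $\ell(s)=1$ for $s\ge1$. So $\varpi$ is concave and increasing, $\varpi(0+)=0$, and $\omega\le\varpi\le\|q_0\|_1$.

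\begin{lemma}\label{L-direct}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For real $s,\xi$ and $\lambda\in\overline\C_+$ we have $|b(s)-b(\xi)|\le2\omega(|s-\xi|)$ and $|a(\lambda)-a(\xi)|\lesssim\varpi(|\lambda-\xi|)$.
\item We have $b(s)=\int\check b(z)\ee^{-2\ii sz}\dd z$ with $\check b\in L^1\cap L^2$; hence $\nu\in L^1(\R)$. The map $q_0\mapsto\check b$ is Lipschitz on bounded sets, from $L^1\cap L^2$ to itself and from $X$ to itself. It is bi-Lipschitz between two neighborhoods of $0$ in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The vector $\binom{a(s)}{b(s)}$ is the first column of the unitary propagator, from $-\infty$ to $+\infty$, of the equation $W_x=\ii\ee^{\ii sx\Lambda}Q\ee^{-\ii sx\Lambda}W$. By Duhamel's formula it has modulus of continuity $2\omega$. If $G\in H^\infty(\C_+)$, the Poisson integral shows that
\begin{equation}\label{poisson}
|G(s)|\le c+\omega(|s-\xi|)\ \text{ on }\R\quad\Longrightarrow\quad|G(\lambda)|\lesssim c+\varpi(|\lambda-\xi|).
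\end{equation}
Apply this to $a-a(\xi)$.

(ii) Iterating \eqref{volterra} gives
\[
b(s)=\sum_{k\ge0}\ii^{2k+1}\int_{y_0<\dots<y_{2k}}q_0^\dagger(y_{2k})q_0(y_{2k-1})\cdots q_0^\dagger(y_0)\,\ee^{-2\ii sz}\dd y,\qquad z=y_0-y_1+\dots+y_{2k}.
\]
Here $y_0\le z\le y_{2k}$, so the weight $\langle z\rangle^{1/2}$ can be moved to $y_0$ or $y_{2k}$. By Minkowski's inequality we may estimate that factor in $L^2$ and the others in $L^1$. Using the ordering of the variables, we find that the term of index $k\ge1$ in $\check b$ has Lipschitz constant at most $C(2k+1)(2R)^{2k}/(2k-1)!$ on the ball of radius $R$, in either space. The term $k=0$ is $\ii q_0^\dagger$. Summation and the contraction principle finish the proof.
\end{proof}

For rough data, $q(t)$ need not be integrable when $t\ne0$. The next lemma provides a substitute for its Jost matrix.

\begin{lemma}\label{L-time}
Let $q_0\in L^1\cap L^2$. For each $(x,t)$ there is an entire matrix $\Psi(x,t;\lambda)$, unitary on $\R$, such that
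\[
\mu(x,t;\lambda)=\Psi(x,t;\lambda)\,\mu(0,0;\lambda)\,\ee^{\ii\vartheta\Lambda}
\]
has determinant $a$ and satisfies \eqref{apriori} and \eqref{gram}, with $\lambda x$ replaced by $\vartheta$. For $t=0$ it is the Jost matrix of $q_0$. At each Lebesgue point $x$ of $q(t)$, and for each fixed $u$,
\begin{equation}\label{recover}
q(x,t)=\lim_{v\to+\infty}2\lambda\mu_{12}(x,t;\lambda).
\end{equation}
\end{lemma}
\begin{proof}
For Schwartz data, let $\Psi$ be the solution of \eqref{lax} with $\Psi(0,0)=I$. It is classical that $\mu$ is then the Jost matrix of $q(t)$. From \eqref{volterra} and \eqref{apriori},
\begin{equation}\label{recover2}
\Bigl|\mu_{12}+\ii\int_x^\infty\ee^{2\ii\lambda(y-x)}q(y,t)\dd y\Bigr|\le\|q_0\|_2^3\,v^{-3/2}.
\end{equation}
Now approximate $q_0$ in $L^1\cap L^2$ by Schwartz data, and fix $(x,t)$. On every large upper half circle the approximating coefficients $a$ have modulus at least $1/2$. Hence the matrices $\Psi^{\pm1}$ are bounded there, uniformly along the sequence. The symmetry $\Psi(\lambda^*)^\dagger=\Psi(\lambda)^{-1}$ bounds them on the lower half circle. So a subsequence converges locally uniformly in $\C$. The solutions converge in $L^2$ at time $t$, so all the stated relations and \eqref{recover2} pass to the limit. Finally, \eqref{recover2} implies \eqref{recover}.
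\end{proof}

Let $Z_0$ be a finite set of eigenvalues. Choose $y$ so large that $\|q_0\|_{L^1(y,\infty)}\le1/2$, which makes $\mu_{22}(y,0)$ invertible, and put
\begin{equation}\label{norming}
p(\lambda)=\prod_{z\in Z_0}(\lambda-z)^{\operatorname{ord}_za},\qquad h=-\ee^{-2\ii\lambda y}(\mu_{22}^{-1}\mu_{21})(y,0).
\end{equation}
By Schur's formula,
\begin{equation}\label{schur}
\mu(y,0)\binom1{\ee^{2\ii\lambda y}h}=\frac a{\det\mu_{22}(y,0)}\binom10 .
\end{equation}
Lemma \ref{L-time} then gives, for all $(x,t)$,
\begin{equation}\label{kernel}
\mu(x,t)\binom1{\ee^{2\ii\vartheta}h}\equiv0\pmod p .
\end{equation}
This congruence replaces the residue conditions. It determines $h$ modulo $p$, because $\mu_2$ has rank $n$. Also $h\ne0$ on $Z_0$, because $\mu_1\ne0$.

\section{Conjugation}
We first set up Darboux matrices in a form that is insensitive to multiplicities. We then divide the rest of the spectrum into the parts to the left and to the right of $\xi$.

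\subsection{Darboux matrices and multi-solitons}
Let $p=\prod_{j=1}^N(\lambda-\lambda_j)$ with $\lambda_j\in\C_+$, repetitions being allowed. Put $\beta_j=(\lambda-\lambda_j)/(\lambda-\lambda_j^*)$ and $\beta_p=\prod_j\beta_j$. Let $w$ be a column vector that is holomorphic and nonzero near the $\lambda_j$. Starting from $w^{(0)}=w$, define
\begin{equation}\label{recursion}
\begin{gathered}
\gamma_j[w]=w^{(j-1)}(\lambda_j),\qquad F_j=\Pi_j+\beta_j^{-1}(I-\Pi_j),\qquad w^{(j)}=F_jw^{(j-1)},\\
B[p,w]=\beta_pF_N\cdots F_1=I+\lambda^{-1}B_1+\oo(\lambda^{-2}),
\end{gathered}
\end{equation}
where $\Pi_j$ is the orthogonal projection onto $\C\gamma_j[w]$. Each $w^{(j)}$ is holomorphic, and $|w^{(j)}|\ge|w^{(j-1)}|$. The vectors $\gamma_1,\dots,\gamma_j$ depend only on $w$ modulo $\prod_{k\le j}(\lambda-\lambda_k)$.

\begin{lemma}\label{L-darboux}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ is holomorphic and $Aw\equiv0\pmod p$, then $AB[p,w]^{-1}$ is holomorphic at the $\lambda_j$. The matrix $B=B[p,w]$ is the only rational inner function with $B(\infty)=I$, $\det B=\beta_p$ and $Bw\equiv0\pmod p$.
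\item Let $U\subset\C_+$ be a finite union of disjoint closed discs, with the $\lambda_j$ in the concentric discs of half the radius. Then $w^{(j)}\in H^\infty(U)$ and $\gamma_j[w]$ are smooth functions of $w\in H^\infty(U)$ and of the zeros. They and their derivatives are bounded as long as $|w|$ and $|w|^{-1}$ are.
\item Let $U\Subset\C_+$ be any neighborhood of the zeros with piecewise smooth boundary. Let $G$ be holomorphic on $\overline U$ with $|G-I|\le\eta\le1/2$, and put $G(\lambda)=G(\lambda^*)^{-\dagger}$ on $U^*$. Then $B'=B[p,Gw]$ satisfies
\begin{equation}\label{cauchyB}
B'(z)B(z)^{-1}=I+\frac1{2\pi\ii}\oint_{\partial(U\cup U^*)}\frac{B'(G-I)B^{-1}}{s-z}\dd s,\qquad z\notin\overline{U\cup U^*}.
\end{equation}
In particular, $|B_1'-B_1|\le\eta\int_{\partial U}|\beta_p|^{-1}|\mathrm ds|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each $\beta_jF_j$ is inner with determinant $\beta_j$, and $Bw=\beta_pw^{(N)}$. If $Aw\equiv0\pmod p$, then $A(\lambda_1)\Pi_1=0$. So $A(\beta_1F_1)^{-1}$ is holomorphic, and it annihilates $w^{(1)}$ modulo $p/(\lambda-\lambda_1)$. Induction proves the first claim. Uniqueness follows, since an inner function with constant determinant is constant.

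(ii) On $\partial U$ the recursion involves only smooth operations, with $\beta_j^{-1}$ bounded. Now use the maximum principle.

(iii) By (i), $B'GB^{-1}$ is holomorphic in $U$. It is invertible there, so by symmetry it is also holomorphic in $U^*$. The rational function $B'B^{-1}=B'GB^{-1}-B'(G-I)B^{-1}$ has all its poles in $U\cup U^*$, and Cauchy's formula gives \eqref{cauchyB}. For the last bound let $z\to\infty$, and use $|B'|\le1$ and $|B^{-1}|\le|\beta_p|^{-1}$ in $\C_+$, together with the symmetry.
\end{proof}

For a $\C^n$-valued $h$, holomorphic and nonzero near the zeros of $p$, the \emph{multi-soliton} with data $(p,h)$ is
\begin{equation}\label{soliton}
q_{p,h}(x,t)=\cQ[p,\ee^{2\ii\vartheta}h],\qquad\text{where}\quad\cQ[p,w]=2\Bigl(B\Bigl[p,\binom1w\Bigr]_1\Bigr)_{12}.
\end{equation}
This is the case $\tilde q=0$ of the classical dressing construction \cite{FT}. If $\tilde q$ is a Schwartz solution whose coefficient $\tilde a$ has no zeros, then
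\begin{equation}\label{dressing}
q=\tilde q+2(B_1)_{12},\qquad B=B\Bigl[p,\tilde\mu\binom1{\ee^{2\ii\vartheta}h}\Bigr],
\end{equation}
is a solution with $\mu=B\tilde\mu$, $a=\beta_p\tilde a$, $b=\tilde b$ and norming function $h$. Multiple zeros cause no difficulty. Indeed, for $\Phi=B\tilde\mu\ee^{-\ii\vartheta\Lambda}$, both $\Phi_x$ and $\Phi_t$ annihilate $\binom1h$ modulo $p$. By Lemma \ref{L-darboux}(i) and symmetry, $\Phi_x\Phi^{-1}$ and $\Phi_t\Phi^{-1}$ are polynomials in $\lambda$, which gives \eqref{lax}. Moreover $B\to\diag(\beta_p,I)$ as $x\to+\infty$ and $B\to\diag(1,B[p,\tilde Dh])$ as $x\to-\infty$. So $B\tilde\mu$ is normalized as in \eqref{volterra}.

\subsection{Factorization of the scattering data}
Fix $q_0\ne0$, $K$ and $Z_0$ as in Theorem \ref{T1}, and let $\xi\in K$. Until the end of Section 4, constants may depend on these data but not on $(x,t)$. The set $Z\setminus Z_0$ is compact and its real parts avoid $K$. Choose $\rho\in(0,1]$ such that these real parts are at distance at least $3\rho$ from $K$, and $\im z\ge4\rho$ on $Z_0$.

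Split $Z\setminus Z_0=Z_L\cup Z_R$ according as $u<\xi$ or $u>\xi$. Since $a$ is continuous on $\overline\C_+$ and tends to $1$, its singular measure is supported in $Z\cap\R$. So its inner factor is $\beta_p\iota_L\iota_R$, where $\iota_L$ and $\iota_R$ collect the zeros and the singular measure in $Z_L$ and $Z_R$, and equal $1$ at infinity. Thus
\begin{equation}\label{aLR}
a=\beta_pa_La_R,\qquad a_L=\iota_L\exp\Bigl(\ii\int_{-\infty}^\xi\frac{\nu(s)\dd s}{s-\lambda}\Bigr),\qquad a_R=\iota_R\exp\Bigl(\ii\int_\xi^\infty\frac{\nu(s)\dd s}{s-\lambda}\Bigr).
\end{equation}
Both factors are contractive, and
\begin{equation}\label{lower}
|a_L|\gtrsim1\quad\text{for }u\ge\xi-2\rho,\qquad|a_R|\gtrsim1\quad\text{for }u\le\xi+2\rho .
\end{equation}
To see this, note that both dominate $|a/\beta_p|\gtrsim1$ when $|u-\xi|\le2\rho$. On the remaining half planes the exponentials are bounded below because $\nu\in L^1$. The inner factors are bounded below at distance $\rho$ from $Z_L$ and $Z_R$ respectively, and only finitely many of them occur as $\xi$ ranges over $K$.

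We need a matrix version of \eqref{aLR}. We use three classical facts about square matrix functions on $\C_+$; see \cite{RR}. First, a bounded weight $W\ge0$ with $\log\det W\in L^1$ equals $O^\dagger O$ for some $O\in H^\infty$ with outer determinant. Second, every $H^\infty$ function with determinant not identically zero is a product $O'\Theta$, where $\Theta$ is inner and $O'\in H^\infty$ has outer determinant. Third (Beurling--Lax), every closed $H^\infty$-invariant subspace of full rank in the row-valued space $H^2$ has the form $H^2\Theta$ with $\Theta$ inner.

\begin{lemma}\label{L-delta}
There is a unique contractive $n\times n$ function $\delta=\delta_\xi$ on $\C_+$ such that $D\delta^{-1}$ is contractive, $\det\delta=a_L$, and $\delta\to I$ as $v\to\infty$. It is unitary on $(\xi,\infty)$, and $D\delta^{-1}$ is unitary on $(-\infty,\xi)$. If $Z_0=Z$, then
\begin{equation}\label{lipxi}
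|\delta_\xi(\lambda)-\delta_{\xi'}(\lambda)|\le\frac1v\int_\xi^{\xi'}\nu(s)\dd s,\qquad\xi<\xi' .
\end{equation}
\end{lemma}
\begin{proof}
Write $I-bb^\dagger\mathbf 1_{(-\infty,\xi)}=O^\dagger O$ as above. Then $\det O=a_L/\iota_L$ up to a unimodular constant. The function $DO^{-1}$ is in the Smirnov class, and its boundary values are contractions by \eqref{gram}. So it is contractive, and $DO^{-1}=O'\Theta$ with $O'$ contractive and $\det\Theta=\iota_L\iota'$, where $\iota'=\beta_p\iota_R$.

Write the closure of $H^2\Theta+\iota_LH^2$ as $H^2\Theta_L$. Then $\Theta'=\Theta\Theta_L^{-1}$ and $\iota_L\Theta_L^{-1}$ are inner. Since $\iota'\iota_LH^2\subset H^2\Theta$, we have $\iota'H^2\Theta_L\subset H^2\Theta$, so $\iota'\Theta'^{-1}$ is inner too. Hence $\det\Theta_L$ divides $\iota_L^n$ and $\det\Theta'$ divides $\iota'^n$. As $\iota_L$ and $\iota'$ are coprime, $\det\Theta_L=\iota_L$ up to a constant. So $\Theta_LO$ has the required properties, except for a constant unitary factor on the left.

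For any contractive $G$, the Schwarz--Pick inequality gives
\begin{equation}\label{pick}
|G'(\lambda)|\le\frac{|I-G^\dagger G|}{2v}\le\frac{1-|\det G|^2}{2v}.
\end{equation}
By \eqref{apriori}, $|a_L|\ge|a|\ge1-\oo(1/v)$. So the derivative of $\Theta_LO$ is $\oo(v^{-2})$, and $\Theta_LO$ has a unitary limit as $v\to\infty$, independent of $u$. Dividing by this limit on the left gives $\delta$. The two unitarity statements follow from the moduli of the determinants.

Let $\delta'$ be another such function. Then $\delta'\delta^{-1}$ has determinant one and unitary boundary values. By \eqref{lower} it is bounded for $u\ge\xi$, and it is holomorphic near $Z_0$. Elsewhere it equals $(D\delta'^{-1})^{-1}D\delta^{-1}$, which is bounded by $|\beta_pa_R|^{-1}\lesssim1$. So it is inner, and equals $I$.

If $Z_0=Z$, then $\delta_\xi^{-1}$ is bounded. So $G=\delta_{\xi'}\delta_\xi^{-1}$ is contractive, and $-\log|\det G|\le v^{-1}\int_\xi^{\xi'}\nu$. Integrating \eqref{pick} along a vertical ray gives \eqref{lipxi}.
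\end{proof}

By reflection, $\delta$ extends holomorphically across $(\xi,\infty)$. So $\delta_0$ in \eqref{parameters} is well defined and unitary. Put
\[
\zeta=2\sqrt t\,(\lambda-\xi),\qquad\nu_0=\nu(\xi),\qquad\varpi_t=\varpi(t^{-1/2}),
\]
and let $\Pi$ be the orthogonal projection onto $\C b(\xi)$. By concavity, $\varpi(|\lambda-\xi|)\le(1+|\zeta|)\varpi_t$. Since $q_0\ne0$, we also have $\varpi(R)\gtrsim R$ for $R\le2$, and $\cE(t)\gtrsim t^{-1}$.

\begin{lemma}\label{L-local}
For $t\ge\rho^{-2}$, $|\lambda-\xi|\le\sqrt2\rho$ and $0\le\arg\zeta\le3\pi/4$,
\[
|\delta(\lambda)-\delta_0\zeta^{\ii\nu_0\Pi}|\lesssim\varpi_t\bigl(1+|\zeta|+\bigl|\log|\zeta|\bigr|\bigr).
\]
\end{lemma}
\begin{proof}
Let $G=\delta\zeta^{-\ii\nu_0\Pi}$ in $\C_+$ and $G(\lambda)=G(\lambda^*)^{-\dagger}$ in $\C_-$. By \eqref{lower}, $G$ is bounded in the disc $|\lambda-\xi|\le2\rho$. It has no jump to the right of $\xi$. To the left, $\delta^\dagger\delta=I-bb^\dagger$, whereas $(\zeta^{\ii\nu_0\Pi})^\dagger\zeta^{\ii\nu_0\Pi}=I-b(\xi)b(\xi)^\dagger$. By Lemma \ref{L-direct}(i), the jump of $G$ at $s<\xi$ is therefore $\oo(\omega(\xi-s))$. With $R=|\lambda-\xi|$, Cauchy's formula in the disc gives
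\[
|G'(\lambda)|\lesssim1+\int_0^\infty\frac{\omega(s)\dd s}{(s+R)^2}\lesssim\frac{\varpi(R)}R .
\]
Integrate from $\zeta=1$, where $G=\delta_0$, first along the unit circle and then radially.
\end{proof}

We now remove the eigenvalues in $Z_0$. A left null vector of $\mu(x,t;\lambda_1)$ allows us to split off an elementary inner factor on the left. Repeating this gives $\mu=B'\tilde\mu$, where $B'$ is rational and inner, $B'(\infty)=I$ and $\det B'=\beta_p$. The function $\tilde\mu$ is holomorphic, and $|\tilde\mu|\le\sqrt2$ by the maximum principle. Put
\begin{equation}\label{defM}
M=\tilde\mu\Delta^{-1},\qquad\Delta=\diag(a_R,\delta).
\end{equation}
Then $\det M=1$, $M$ is holomorphic in $\C_+\setminus(Z_L\cup Z_R)$, and $M(\xi+\ii v)\to I$ as $v\to\infty$. From \eqref{kernel}, Lemma \ref{L-darboux}(i) and \eqref{recover},
\begin{equation}\label{recoverM}
B'=B\Bigl[p,M\binom1{\ee^{2\ii\vartheta}h_\xi}\Bigr],\qquad q(x,t)=2(B_1')_{12}+\lim_{v\to\infty}2\lambda M_{12}(\xi+\ii v).
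\end{equation}

\section{Long-time asymptotics for the focusing CNLS equation}
The matrix $M$ may be very singular on $Z_L\cup Z_R$. We deform the contour by means of triangular factors that cancel these singularities exactly.

\subsection{Contour deformation by truncated potentials}
Let $Y=\sqrt t$, where $t\ge\rho^{-2}$ is so large that $\|q_0\|_{L^1(|y|>Y)}$ is small. This norm is at most $\varpi_t$. Put $\tau=\int_{|y|>Y}|q_0|^2$ and
\[
g_R=\ee^{-2\ii\lambda Y}(\mu_{22}^{-1}\mu_{21})(Y,0),\qquad g_L=\ee^{-2\ii\lambda Y}(\mu_{11}^{-1}\mu_{12})(-Y,0).
\]
These functions are holomorphic in $\C_+$ and are $\oo(\|q_0\|_1\ee^{2vY})$. We write $\|r\|_{\mathcal A}=\|\check r\|_{L^1}$ for the norm of the Wiener algebra.

\begin{lemma}\label{L-trunc}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $(x,t)$, the functions $(\mu_1-\mu_2g_R\ee^{2\ii\vartheta})a^{-1}$ and $(\mu_2-\mu_1g_L\ee^{-2\ii\vartheta})D^{-1}$ are holomorphic in $\C_+$ and bounded on bounded sets.
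\item On $\R$ we have $b-g_R=ar_R$ and $b^\dagger-g_L=r_LD$, where $\|r\|_{\mathcal A}\lesssim\varpi_t$ and $\|r\|_{L^2}^2\lesssim\tau$ for $r=r_R,r_L$.
\item In $\C_+$ we have $|g_R-b(\xi)|+|g_L-b(\xi)^\dagger|\lesssim\varpi_t(1+|\zeta|)\ee^{|\zeta|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $(x,t)=(Y,0)$, formula \eqref{schur} gives $\mu_1-\mu_2g_R\ee^{2\ii\vartheta}=a(\det\mu_{22})^{-1}\binom10$.

At $(-Y,0)$ the matrix $\mu_2-\mu_1g_L\ee^{-2\ii\vartheta}$ has the form $\binom0S$. For $x\le-Y$ and $t=0$ it therefore equals the second Jost column of the potential $q_0\mathbf 1_{(-\infty,-Y)}$, multiplied by $S$. Letting $x\to-\infty$ gives $D=D_YS$, where $D_Y$ belongs to the truncated potential and is close to $I$. So $S=D_Y^{-1}D$.

By Lemma \ref{L-time}, changing $(x,t)$ multiplies both expressions on the left by an entire matrix. This proves (i).

Multiply the two identities by $\mu_2^\dagger$ and $\mu_1^\dagger$ respectively, and use \eqref{gram}. This gives the relations in (ii), with
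\[
r_R=\ee^{-2\ii\lambda Y}\frac{\mu_{12}(Y,0)^\dagger}{\det\mu_{22}(Y,0)},\qquad r_L=\ee^{-2\ii\lambda Y}\mu_{21}(-Y,0)^\dagger D_Y^{-1}.
\]
These functions depend only on the values of $q_0$ in $|y|>Y$. The Neumann series of \eqref{volterra} shows that $\mu_{12}(Y,0)$, $\mu_{22}(Y,0)-I$, $\mu_{21}(-Y,0)$ and $D_Y-I$ have Wiener norm $\oo(\|q_0\|_{L^1(|y|>Y)})$. By Minkowski's inequality and Plancherel's theorem, their $L^2$ norms are $\oo(\sqrt\tau)$. This proves (ii).

For (iii), apply \eqref{poisson} to the bounded functions $(g_R-b(\xi))\ee^{2\ii\lambda Y}$ and $(g_L-b(\xi)^\dagger)\ee^{2\ii\lambda Y}$, and note that $2vY=\im\zeta$.
\end{proof}

In $\C_+$ let $\Omega_R=\{u-\xi>\min(v,\rho)\}$ and $\Omega_L=\{\xi-u>\min(v,\rho)\}$. The two curves that bound these regions leave $\xi$ diagonally and then become vertical. Let $\Sigma_0$ be the union of these curves and their mirror images in $\C_-$, and let $\Sigma=\Sigma_0\cup\R$. Define
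\begin{equation}\label{defR}
\begin{gathered}
f_R=a_R^{-1}\delta g_R\ee^{2\ii\vartheta},\qquad f_L=a_Rg_L\delta^{-1}\ee^{-2\ii\vartheta},\\
\cR=\begin{pmatrix}1&0\\-f_R&I\end{pmatrix}\text{ in }\Omega_R,\qquad\cR=\begin{pmatrix}1&-f_L\\0&I\end{pmatrix}\text{ in }\Omega_L,\qquad\cR=I\text{ elsewhere in }\C_+ .
\end{gathered}
\end{equation}

\begin{lemma}\label{L-sharp}
The matrix $M\cR$ is holomorphic in $\C_+\setminus\Sigma$, has determinant one, and is bounded uniformly in $(x,t)$. Almost everywhere on $\R$, the matrix $V=(M\cR)^\dagger M\cR$ is given by
\[
V=\begin{pmatrix}1+\psi_R^\dagger\psi_R&\psi_R^\dagger\\\psi_R&I\end{pmatrix}\ \text{ on }(\xi,\infty),\qquad V=\begin{pmatrix}1&\psi_L\\\psi_L^\dagger&I+\psi_L^\dagger\psi_L\end{pmatrix}\ \text{ on }(-\infty,\xi),
\]
where $\psi_R=\beta_pa_L\delta\,r_R\,\ee^{2\ii\vartheta}$ and $\psi_L=a_R\,r_L\,D\delta^{-1}\ee^{-2\ii\vartheta}$.
\end{lemma}
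\begin{proof}
In $\Omega_R$ and $\Omega_L$ respectively, $B'M\cR$ equals
\[
\bigl((\mu_1-\mu_2g_R\ee^{2\ii\vartheta})a_R^{-1},\ \mu_2\delta^{-1}\bigr)\quad\text{and}\quad\bigl(\mu_1a_R^{-1},\ (\mu_2-\mu_1g_L\ee^{-2\ii\vartheta})\delta^{-1}\bigr).
\]
The formula for $V$ follows from \eqref{gram} and Lemmas \ref{L-delta} and \ref{L-trunc}(ii). By Lemma \ref{L-trunc}(i) and \eqref{lower}, both matrices are bounded near $Z_L\cup Z_R$, where $B'^{-1}$ is bounded too. Away from $Z_L\cup Z_R$, the matrices $M$ and $\cR$ are themselves bounded, because $\exp(2v\sqrt t-4tv\min(v,\rho))$ is. So $M\cR$ is bounded for each $(x,t)$. Its boundary values are uniformly bounded on $\Sigma_0$ by \eqref{lower}, and on $\R$ by the formula for $V$. The maximum principle gives the uniform bound.
\end{proof}

\subsection{The local model}
With $r_0$ from \eqref{parameters} we have $1+|r_0|^2=|a(\xi)|^{-2}=\ee^{2\pi\nu_0}$. Put
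\[
f_R^0=r_0\,\zeta^{2\ii\nu_0}\ee^{\ii\zeta^2/2},\qquad f_L^0=\frac{r_0^\dagger}{1+|r_0|^2}\,\zeta^{-2\ii\nu_0}\ee^{-\ii\zeta^2/2},
\]
and define $\cR^0$ by \eqref{defR} with $f^0$ in place of $f$.

\begin{rhp}\label{model}
Find a matrix $P$, holomorphic in $\C_+$, with the following properties:
\begin{enumerate}
\item Boundedness: $P^\sharp=P\cR^0$ is bounded and has determinant one.
\item Boundary condition: $P^\sharp$ is unitary on $\R$.
\item Asymptotic condition: $P^\sharp=I+P_1/\zeta+\oo(\zeta^{-2})$ as $\zeta\to\infty$, for some matrix $P_1$.
\end{enumerate}
\end{rhp}

Suppose first that the curves are the straight rays $\arg\zeta=\pi/4,3\pi/4$. A constant unitary change of basis in $\C^n$ reduces the problem to $n=1$. After the extension $P^\sharp(\zeta)=P^\sharp(\zeta^*)^{-\dagger}$, it is the parabolic cylinder problem of \cite{Its}, in the form used in \cite{BJM}. Its solution has
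\[
(P_1)_{12}=\frac{\sqrt{2\pi}\,\ee^{\pi\nu_0/2-\ii\pi/4}}{\Gamma(\ii\nu_0)}\frac{r_0^\dagger}{|r_0|^2}=\alpha,\qquad|\alpha|^2=\nu_0,
\]
so that $P_1$ is the matrix in \eqref{parameters}. The bounds are uniform for bounded $r_0$, and $|P^\sharp-I|\lesssim|r_0|/|\zeta|$ for $|\zeta|\gtrsim1$. Bending the rays multiplies $P^\sharp$ by $I+\oo(\ee^{-c|\zeta|})$ in the region between the two contours. So the same $P$ solves RHP \ref{model}.

We have $2\vartheta=\zeta^2/2-2t\xi^2$ and $a_R^{-1}=\beta_pa^{-1}\det\delta$. Lemmas \ref{L-direct}(i), \ref{L-local} and \ref{L-trunc}(iii) therefore show that, on the diagonal part of each curve,
\[
|f-f^0|\lesssim\varpi_t\bigl(1+|\zeta|+\bigl|\log|\zeta|\bigr|\bigr)\ee^{|\zeta|-|\zeta|^2/2},
\]
where $f$ is $f_R$ or $f_L$ as appropriate. On the vertical parts, $|f|+|f^0|\lesssim\ee^{-2\rho tv}$ with $v\ge\rho$. Hence
\begin{equation}\label{curves}
\|f-f^0\|_{L^1(\Sigma_0\cap\C_+)}\lesssim t^{-1/2}\varpi_t .
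\end{equation}

\subsection{Analysis of the error function}
Let $E=M\cR(P^\sharp)^{-1}$ in $\C_+$, and $E(\lambda)=E(\lambda^*)^{-\dagger}$ in $\C_-$. This function is holomorphic off $\Sigma$, uniformly bounded, and tends to $I$ along the line $u=\xi$. In particular, no solvability theory is needed. Its jump has the form $E_+=E_-(I+W)$ with $W$ bounded. By \eqref{curves} and Lemmas \ref{L-trunc} and \ref{L-sharp},
\begin{equation}\label{W}
\|W\|_{L^1(\Sigma_0)}\lesssim t^{-1/2}\varpi_t,\qquad W=P^\sharp(V-I)(P^\sharp)^{-1}\text{ on }\R,\qquad\|W\|_{L^2(\Sigma)}^2\lesssim\cE(t).
\end{equation}
On the real axis we also need to use oscillation.

\begin{lemma}\label{L-osc}
For $|\im z|\ge2\rho$ we have $\displaystyle\Bigl|\int_\R\frac{W(s)}{s-z}\dd s\Bigr|\lesssim\frac{\cE(t)}{|\im z|}$.
\end{lemma}
\begin{proof}
Let $S=\{|v|<\min(u-\xi,\rho t^{-1/2})\}$. We claim that for $G\in H^\infty(S)$,
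\begin{equation}\label{osc}
\Bigl|\int_\xi^RG(s)\ee^{2\ii t(s-s_0)^2}\dd s\Bigr|\lesssim t^{-1/2}\|G\|_\infty\qquad\text{for all }s_0\in\R,\ R>\xi .
\end{equation}
The points within $t^{-1/2}$ of $\xi$ contribute at most the right side. Cut the remaining interval at $s_0$, and push each piece to the height $v=\frac12\rho t^{-1/2}\operatorname{sign}(u-s_0)$. There the exponential has modulus $\ee^{-2\rho\sqrt t|u-s_0|}$. On the vertical connecting segments its modulus is at most one. This proves \eqref{osc}.

The diagonal blocks of $V-I$ have $L^1$ norm $\oo(\tau)$. Consider next the term containing $\psi_R$. The factors $P^\sharp$, $\beta_p$, $a_L$ and $\delta$ are unitary on $(\xi,\infty)$, and they and their inverses are bounded in $S\cap\C_+$. By reflection, they and their inverses belong to $H^\infty(S)$ with uniform bounds. Insert $r_R(s)=\int\check r_R(y)\ee^{-2\ii sy}\dd y$, and apply \eqref{osc} for each $y$ with $s_0=\xi+y/(2t)$. Letting $R\to\infty$ gives the bound $Ct^{-1/2}\|r_R\|_{\mathcal A}/|\im z|$.

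The term containing $\psi_L$ is treated in the same way on $(-\infty,\xi)$, with the factors $a_R$ and $D\delta^{-1}$. The two remaining terms follow by taking adjoints.
\end{proof}

\begin{prop}\label{P-M}
Uniformly for $\xi\in K$, as $t\to\infty$,
\[
\lim_{v\to\infty}2\lambda M_{12}(\xi+\ii v)=t^{-1/2}\alpha+\oo(\cE(t)),\qquad M(\lambda)=I+\frac{P_1}{2\sqrt t(\lambda-\xi)}+\oo(\cE(t)),
\]
the second relation holding in a fixed neighborhood of $Z_0$.
\end{prop}
\begin{proof}
Let $\mathcal C_\Gamma$ denote the Cauchy integral over $\Gamma$. By Liouville's theorem, $E=I+\mathcal C_\Sigma(E_-W)$. The contour $\Sigma$ is a translate of a fixed one, so $\|E_--I\|_{L^2(\Sigma)}\lesssim\|W\|_{L^2(\Sigma)}$. On $\R$ write $E_-W=W+(E_--I)W$. Then Lemma \ref{L-osc} and \eqref{W} give
\begin{equation}\label{Ez}
E(z)=I+\mathcal C_{\Sigma_0}(E_-W)(z)+\oo\bigl(\cE(t)/\im z\bigr),\qquad\im z\ge2\rho .
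\end{equation}
On $\Sigma_0$ the density decays exponentially at infinity and has $L^1$ norm $\oo(\cE)$. Since $M=EP^\sharp$ on the line $u=\xi$, the first relation follows by dominated convergence.

Let $U'$ be a union of discs of radius $\rho$ about the points of $Z_0$. There $\cR=I+\oo(\ee^{-ct})$. By Fubini's theorem, the Cauchy integral in \eqref{Ez} has norm $\oo(\cE)$ in $L^1(U')$, with respect to area. Hence so does the holomorphic function $M-I-P_1/\zeta$. The mean value property gives the second relation.
\end{proof}

For small data the constants can be chosen independently of $q_0$.

\begin{prop}\label{P-small}
If $\|q_0\|_X$ is sufficiently small, then $Z=\emptyset$. Moreover, for every compact $U\subset\C_+$, all $t\ge1$ and almost all $x$,
\[
|q(x,t)|+\sup_U|\mu\Delta^{-1}-I|\le C_U\|q_0\|_X\,t^{-1/2}.
\]
\end{prop}
\begin{proof}
Now $|a|\ge1/2$ in $\overline\C_+$, so $\Delta^{\pm1}$ are bounded by $2$ everywhere. We repeat the argument above for $t\ge1$ with $p=1$ and with straight rays. In Lemma \ref{L-local} the disc is replaced by the whole plane, which removes the term $1$ from the bound on $G'$. There is no factor $\beta_p$ and there are no vertical pieces. These were the only terms that were absorbed by a constant depending on $q_0$. In Lemma \ref{L-osc} we take $\rho\le\frac14\min_U\im\lambda$.

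Thus \eqref{W} and \eqref{Ez} hold with constants depending only on $U$ and $n$, and $\cE(t)\lesssim\|q_0\|_Xt^{-1/2}$. Finally, $|\alpha|\lesssim|r_0|\lesssim\|q_0\|_1$, and near $U$ both $P^\sharp-I$ and $\cR-I$ are $\oo(\|q_0\|_1t^{-1/2})$. We conclude as in Proposition \ref{P-M}.
\end{proof}

\subsection{Reconstruction of the solution}
\begin{proof}[Proof of Theorem \ref{T1}]
The case $q_0=0$ is trivial. Otherwise apply Lemma \ref{L-darboux}(iii) to \eqref{recoverM}, with $G=M$ and with $U$ a union of small fixed discs about $Z_0$. A first application, on smaller discs, gives $B'=B+\oo(t^{-1/2}+\cE)$ on $\partial(U\cup U^*)$. Since $P_1^\dagger=-P_1$, the expansion of $M$ in Proposition \ref{P-M} also holds for its extension to $U^*$. Therefore
\[
B_1'-B_1=-\frac1{2\pi\ii}\oint\frac{BP_1B^{-1}}{2\sqrt t\,(s-\xi)}\dd s+\oo(\cE)=\frac{B(\xi)P_1B(\xi)^\dagger-P_1}{2\sqrt t}+\oo(\cE),
\]
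where we evaluated the integral by the residues at $\xi$ and at infinity. Together with \eqref{recoverM} and Proposition \ref{P-M}, this gives \eqref{expansion}.

If $q_0\in L^{2,s}$, then $\tau=o(t^{-s})$. As $\varpi(0+)=0$, this settles the case $q_0\in X$. For $1/2<s<3/2$, the Cauchy--Schwarz inequality gives $\varpi(R)\le C_sR^{s-1/2}\|q_0\|_{L^{2,s}}$. For compactly supported data, $\varpi(R)=\oo(R|\log R|)$ as $R\to0$. By density, $\varpi(R)=o(R^{s-1/2})$. Since $s>1/4+s/2$, the proof is complete.
\end{proof}

\section{Asymptotic stability of multi-solitons}
The leading term of \eqref{expansion} is not a solution, because $h_\xi$ depends on $x/t$. We first compare it with an exact multi-soliton, and then prove Theorems \ref{T2} and \ref{T3}.

\subsection{The asymptotic multi-soliton}
Order the zeros of $p$ so that $\xi_j=\re\lambda_j$ is nondecreasing. Let $U$ be a union of discs as in Lemma \ref{L-darboux}(ii). Let $h_\xi$, $\xi\in\R$, be holomorphic on $U$ and satisfy
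\begin{equation}\label{family}
A^{-1}\le|h_\xi|\le A,\qquad|h_\xi-h_{\xi'}|\le\kappa\min(1,|\xi-\xi'|).
\end{equation}
If $q_0$ has no spectral singularity and $Z_0=Z$, then by \eqref{lipxi} the family \eqref{parameters} has these properties on small discs, with $\kappa\lesssim\|\nu\|_{L^1\cap L^\infty}$.

By Lemma \ref{L-darboux}(ii), all the functions $w=h_\xi^{(j)}$ satisfy bounds of the form \eqref{family}. Shrink the discs by a factor depending only on $U,A,N$, so that $|w-w_0|\le|w_0|/4$ on each disc, where $w_0$ is the value at the center. Then $w$, and every function close to it, has the bounded holomorphic left inverse $w^\flat=(w_0^\dagger w)^{-1}w_0^\dagger$. We assume that the zeros still lie within half the radius of the centers. In the applications they are either the centers or as close to them as we wish.

For each value $\sigma$ taken by the $\xi_j$, let $l$ be the number of indices with $\xi_j<\sigma$. We require
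\begin{equation}\label{hplus}
(h^+)^{(l)}\equiv h_\sigma^{(l)}\quad\text{modulo}\quad\prod_{\xi_j=\sigma}(\lambda-\lambda_j).
\end{equation}
This defines $h^+$ modulo $p$, by induction on $\sigma$. Indeed, the factors $F_1,\dots,F_l$ of $h^+$ are fixed by the earlier steps, and they are invertible at the zeros in question. Continuing the recursion \eqref{recursion} from \eqref{hplus}, we get for every $j$
\begin{equation}\label{hplus2}
\gamma_j[h^+]=\gamma_j[h_{\xi_j}],\qquad(h^+)^{(j-1)}\equiv h_{\xi_j}^{(j-1)}\quad\text{modulo}\quad\prod_{k\ge j,\ \xi_k=\xi_j}(\lambda-\lambda_k).
\end{equation}

\begin{prop}\label{P-freeze}
Let $\xi=-x/(2t)$ and $e(t)=\sup_x|q_{p,h_\xi}(x,t)-q_{p,h^+}(x,t)|$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For fixed $p$ and a fixed family $h_\xi$, we have $e(t)=\oo(t^{-1}\log t)$ as $t\to\infty$.
\item Suppose that each disc contains at most two zeros, counted with multiplicity. There are $C,\kappa_0>0$, depending only on $U,A,N$, such that $e(t)\le C(\kappa/t)\log(t/\kappa)$ for $0<\kappa\le\kappa_0$ and all $t\ge1$.
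\end{enumerate}
\end{prop}

The proof needs two lemmas. Let $t,L\ge1$. By the pigeonhole principle, there is $k\in\{0,\dots,N\}$ such that no $j$ satisfies $kL\le t|\xi_j-\xi|<(k+1)L$. Given such a $k$, write $p=p_Lp_Mp_R$. Here $p_M$ collects the zeros with $t|\xi_j-\xi|<kL$, while $p_L$ and $p_R$ collect the remaining zeros to the left and to the right of $\xi$. Let $l=\deg p_L$.

\begin{lemma}\label{L-sep}
If $w$ and $w^\flat$ are bounded on $U$, then
\[
\cQ[p,\ee^{2\ii\vartheta}w]=\cQ\bigl[p_M,\ee^{2\ii\vartheta}\beta_{p_L}\beta_{p_R}^{-1}w^{(l)}\bigr]+\oo(t^N\ee^{-cL}),
\]
with constants depending only on $U$, $N$ and these bounds.
\end{lemma}
\begin{proof}
Since $\cQ$ is bounded, we may assume that $L$ is large. Let $U'$ be the $c_0/t$-neighborhood of the zeros, with $c_0$ small and fixed. Its parts around the three groups are disjoint, and $|\beta_p|\gtrsim t^{-N}$ on $\partial U'$. On the left, middle and right parts, take $G$ equal to
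\[
\begin{pmatrix}1&-\ee^{-2\ii\vartheta}w^\flat\\0&I\end{pmatrix},\qquad I,\qquad\begin{pmatrix}1&0\\-\ee^{2\ii\vartheta}w&I\end{pmatrix}
\]
respectively. Then $G=I+\oo(\ee^{-cL})$. The vector $w'=G\binom1{\ee^{2\ii\vartheta}w}$ is parallel to $\binom0w$ on the left and equals $\binom10$ on the right. Put $\Theta=\diag(\beta_{p_R},B[p_L,w])$. By the uniqueness in Lemma \ref{L-darboux}(i), $B[p,w']=B[p_M,\Theta w']\,\Theta$. The matrix $\Theta$ is block diagonal, and $B[p_L,w]w=\beta_{p_L}w^{(l)}$. The claim now follows from Lemma \ref{L-darboux}(iii).
\end{proof}

\begin{lemma}\label{L-compare}
Assume the hypotheses of Proposition \ref{P-freeze}\textup{(ii)}. Let $0\le l<m\le N$ and $\xi\in\R$, and put $p_M=\prod_{l<j\le m}(\lambda-\lambda_j)$ and $\eta=\kappa\min(1,\max_{l<j\le m}|\xi-\xi_j|)$. Then
\[
(h^+)^{(l)}\equiv fg\pmod{p_M},\qquad g=h_\xi^{(l)}+\oo(\eta)\text{ in }H^\infty(U).
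\]
The scalar function $f$ equals $1$ on each disc, unless the disc contains two zeros $\lambda_j,\lambda_k$ of $p_M$ with $\xi_j<\xi_k$. On such a disc $f$ is affine, with $f(\lambda_j)=1$, $f(\lambda_k)=1+s$ and $|s|\lesssim\kappa(\xi_k-\xi_j)$.
\end{lemma}
\begin{proof}
Fix a disc, and let $\lambda_j$ be the first zero of $p_M$ in it. The factors $F_{l+1},\dots,F_{j-1}$ and their inverses are bounded on this disc. By \eqref{hplus2}, those of $h^+$ and those of $h_\xi$ differ by $\oo(\eta)$. Also, $w:=h_{\xi_j}^{(j-1)}$ equals $h_\xi^{(j-1)}+\oo(\eta)$. So it suffices to prove that $(h^+)^{(j-1)}\equiv f\,(w+\oo(\eta))$ at the zeros of $p_M$ in the disc. Except in the special case of the statement, this is \eqref{hplus2}.

In that case put $\theta=\kappa(\xi_k-\xi_j)\lesssim\eta$ and $d=|\lambda_k-\lambda_j|$. The functions $h^+$ and $h_{\xi_j}$ have the same vector $\gamma_j=w(\lambda_j)$, and their vectors $\gamma_{j+1},\dots,\gamma_k$ differ by $\oo(\theta)$. The zeros $\lambda_{j+1},\dots,\lambda_{k-1}$ lie in other discs. Undoing the corresponding factors gives
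\[
(h^+)^{(j)}(\lambda_k)=h_{\xi_j}^{(j)}(\lambda_k)+\oo(\theta).
\]
Now apply $F_j(\lambda_k)^{-1}=\Pi_j+\oo(d)$, which is common to both functions. For some $s=\oo(\theta)$ we obtain
\[
(h^+)^{(j-1)}(\lambda_k)=w(\lambda_k)+s\,w(\lambda_j)+\oo(\theta d)=(1+s)\bigl(w(\lambda_k)+\oo(\theta d)\bigr).
\]
An affine function that vanishes at $\lambda_j$ and is $\oo(\theta d)$ at $\lambda_k$ is $\oo(\theta)$ on the disc. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-freeze}]
We begin with an observation. Suppose that $g=w+\oo(\eta)$ on $U$, with $w=h_\xi^{(l)}$. Apply Lemma \ref{L-darboux}(iii) on the fixed discs, with $G=\diag(1,I+(g-w)w^\flat)$. For every scalar $\chi$ that is holomorphic near the zeros of $p_M$, it gives
\begin{equation}\label{swap}
\cQ[p_M,\chi g]=\cQ[p_M,\chi w]+\oo(\eta),
\end{equation}
with a constant independent of $\chi$.

(i) Take $L=C_0\log t$ with $C_0$ large, and apply Lemma \ref{L-sep} to $h_\xi$ and to $h^+$, on small discs centered at the zeros. If $p_M=1$ there is nothing more to prove. Otherwise, for large $t$, the zeros of $p_M$ are exactly those with a single real part $\sigma$, and $|\xi-\sigma|\le NL/t$. Now use \eqref{hplus} and \eqref{swap} with $g=h_\sigma^{(l)}$.

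(ii) Lemma \ref{L-compare} with $l=0$ and $m=N$ shows that $h^+$ has a representative $h_\xi+\oo(\kappa)$ on $U$, because $|s|\lesssim\kappa|\lambda_k-\lambda_j|$. So Lemma \ref{L-sep} applies to $h^+$ with uniform constants. Put $\sigma=\kappa/t$ and $L=C_0\log(1/\sigma)$. Since $t\le1/\sigma$, the error in that lemma is $\oo(\sigma)$ when $C_0$ is large.

Apply Lemma \ref{L-compare} to the middle group, for which $\eta\le N\sigma L$. In view of \eqref{swap}, it remains to show that
\begin{equation}\label{dropf}
\cQ[p_M,f\ee^{2\ii\vartheta}g_1]=\cQ[p_M,\ee^{2\ii\vartheta}g_1]+\oo(\sigma L),\qquad g_1=\beta_{p_L}\beta_{p_R}^{-1}g .
\end{equation}
By Lemma \ref{L-darboux}(iii), it suffices to find, on each disc where $f\ne1$, a holomorphic $G=I+\oo(\sigma L)$ that maps the line of $\binom1{\ee^{2\ii\vartheta}g_1}$ to the line of $\binom1{f\ee^{2\ii\vartheta}g_1}$ at the two points $\lambda_j,\lambda_k$.

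Such a disc contains no zero of $p_Lp_R$, so $g_1$ is bounded there and has a bounded holomorphic left inverse $g_1^\flat$. Put
\[
y=t(\xi_k-\xi_j)\le2NL,\qquad d=|\lambda_k-\lambda_j|,\qquad z_j=\ee^{2\ii\vartheta(\lambda_j)},\qquad z_k=\ee^{2\ii\vartheta(\lambda_k)}.
\]
Then $|s|\lesssim\sigma y$, and
\[
\log|z_j/z_k|=4y\im\lambda_j+4t(\xi-\xi_k)\im(\lambda_j-\lambda_k)=4y\im\lambda_j+\oo(Ld).
\]
Let $C_1$ be a large constant. If $y\le C_1Ld$, then $|f-1|\lesssim|s|/d\lesssim\sigma L$ on the disc, and we take $G=\diag(1,fI)$.

If $y>C_1Ld$, then $\log|z_j/z_k|\gtrsim y$, and hence
\begin{equation}\label{apart}
|z_j-z_k|\gtrsim\min(1,y)\max(|z_j|,|z_k|).
\end{equation}
We look for a M\"obius map that fixes $z_j$ and sends $z_k$ to $(1+s)z_k$. If $|z_k|\le1$, take
\[
z\longmapsto z+sz_k\,\frac{z-z_j}{z_k-z_j}.
\]
By \eqref{apart}, its coefficients differ from those of the identity by $\oo(|s|/\min(1,y))=\oo(\sigma L)$. If $|z_k|>1$, do the same in the coordinate $1/z$, in which \eqref{apart} is unchanged. In both cases the map is induced, on the lines $\C\binom1z$, by a constant $2\times2$ matrix $I+S$ with $S=\oo(\sigma L)$. We take $G=I+\diag(1,g_1)\,S\diag(1,g_1^\flat)$. This proves \eqref{dropf}.
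\end{proof}

\subsection{Proof of the stability estimates}
\begin{proof}[Proof of Theorem \ref{T2}]
If there is no spectral singularity, apply Theorem \ref{T1} with $K=\R$ and $Z_0=Z$, and then Proposition \ref{P-freeze}(i).

Suppose instead that $a(\xi_*)=0$ for some real $\xi_*$. The real parts of the points of $Z$ and of the eigenvalues of $q^\sol$ form a compact null set. So there are closed intervals $K$, arbitrarily close to $\xi_*$, that avoid this set. For $\xi\in K$, the function $q^\sol$ is exponentially small by Lemma \ref{L-sep}. Theorem \ref{T1} with $Z_0=\emptyset$ gives $t^{1/2}|q|=\sqrt{\nu(\xi)}+o(1)$ there. Since $\nu(\xi)\to\infty$ as $\xi\to\xi_*$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\textup{(a),(b)}]
Let $p_0$ be the polynomial of $q^\sol$. Its scattering coefficients are $\beta_{p_0}$ and $0$, so $|a-\beta_{p_0}|\lesssim\varepsilon$ on $\overline\C_+$. Hence $a$ has no real zero, and by Rouch\'e's theorem the polynomial $p$ of $Z_0=Z$ is close to $p_0$. With $y$ fixed in \eqref{norming}, the function $h$ is close to the norming function of $q^\sol$. So $|h|^{\pm1}$ are bounded on a union $U$ of small fixed discs centered at the zeros of $p_0$.

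By Lemma \ref{L-direct}(ii), $\|\check b\|_X\lesssim\varepsilon$. Thus \eqref{family} holds with $\kappa=C\varepsilon^2$ and a fixed $A$. By the same lemma, there is a datum $\tilde q_0$ with $\|\tilde q_0\|_X\lesssim\varepsilon$ and the same coefficient $b$. Its coefficient $\tilde a$ has no zeros, so $a=\beta_p\tilde a$. For both data, $\delta$ is the normalized, boundedly invertible factor of the same weight. So both have the same $\Delta$.

Let $\tilde\mu$ be given by Lemma \ref{L-time} for $\tilde q_0$. By \eqref{gram}, $\mu\tilde\mu^{-1}$ is inner. Its determinant is $\beta_p$, so it is rational, and it tends to $I$ at infinity. We may therefore use this $\tilde\mu$ in \eqref{defM}. By Proposition \ref{P-small}, $M=I+\oo(\varepsilon t^{-1/2})$ on $U$, and the limit in \eqref{recoverM}, which equals $\tilde q(x,t)$, is $\oo(\varepsilon t^{-1/2})$. Lemma \ref{L-darboux}(iii) now gives
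\begin{equation}\label{modulated}
|q(x,t)-q_{p,h_\xi}(x,t)|\le C\varepsilon t^{-1/2}\qquad\text{for all }t\ge1\text{ and almost all }x,
\end{equation}
whatever the multiplicities. Part (a) follows from Proposition \ref{P-freeze}(i). Part (b) follows from Proposition \ref{P-freeze}(ii), because $(\kappa/t)\log(t/\kappa)\lesssim(\kappa/t)^{1/2}\lesssim\varepsilon t^{-1/2}$.
\end{proof}

\subsection{Loss of uniformity at a triple eigenvalue}
\begin{proof}[Proof of Theorem \ref{T3}\textup{(c)}]
Let $q^\sol=q_{p_0,h}$, and let $\lambda_*$ be a zero of $p_0$ of multiplicity $m\ge3$. Put $\xi_*=\re\lambda_*$. Let $U$ be as in the previous proof, let $U_*$ be its disc about $\lambda_*$, and set $c_*=\frac14\min_{U_*}\im\lambda$.

\emph{Step 1: the data.} Fix a scalar $\phi\in C_c^\infty$ with $\int\phi(y)\ee^{2\ii\xi_*y}\dd y\ne0$. Let $\tilde q_0=\epsilon\phi\,\mathbf e^\dagger$, where $\epsilon>0$ is small and $\mathbf e\in\C^n$ is a unit vector. Define $q_0$ by \eqref{dressing}, with the same $h$ and with $p$ close to $p_0$.

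As $x\to\pm\infty$, the vector in \eqref{dressing} converges, after multiplication by a scalar, to a vector for which $B$ is block diagonal. Since $\phi$ has compact support, the convergence is exponential, together with all $x$-derivatives, uniformly on $U$ and in $\epsilon$. By Lemma \ref{L-darboux}(ii), $q_0\to q^\sol(0)$ in the Schwartz class as $(\epsilon,p)\to(0,p_0)$.

For these data $b$ is parallel to $\mathbf e$, so $\delta=I-\Pi+a_L\Pi$ with $\Pi=\mathbf e\mathbf e^\dagger$. The family $h_\xi$ does not depend on $p$, and
\begin{equation}\label{dxi}
\partial_\xi h_\xi=\frac{\ii\nu(\xi)}{\xi-\lambda}(I+\Pi)h_\xi .
\end{equation}
Moreover $\nu(\xi_*)>0$ for small $\epsilon$, and $h_\xi\to h$ as $\epsilon\to0$.

Move the zeros of $p_0$ other than $\lambda_*$ slightly, once and for all, so that they are simple and their real parts are distinct and different from $\xi_*$. Let $l$ of them lie to the left of $\xi_*$, and put $g_\xi=h_\xi^{(l)}$ on $U_*$. Replace $\lambda_*$ by the $m$ points
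\[
\lambda_k=\lambda_*+sz_k,\qquad\re z_1<\dots<\re z_m,\qquad z_2-z_1=1,\qquad z_3-z_2=1+\ii\theta,
\]
where $s\downarrow0$, and $\theta\in\{0,1\}$ will be chosen below. In Steps 1--3 the indices $k$ and the recursion \eqref{recursion} on $U_*$ refer to these $m$ points only.

For $s=0$ let $\gamma_k=\gamma_k[g_{\xi_*}]$, and put
\[
\chi_k=|\gamma_k|^{-2}\,\gamma_k^\dagger\,\partial_\xi\gamma_{k+1}[g_\xi]\big|_{\xi=\xi_*},\qquad k=1,2 .
\]
These numbers do not depend on the $z_k$. We claim that $\chi_1\ne0$ for a suitable $\mathbf e$ and all small $\epsilon$. By \eqref{dxi} and the chain rule, $\chi_1/\nu(\xi_*)\to\mathcal L(I+\Pi)$ as $\epsilon\to0$, where $\mathcal L$ is a real-linear functional independent of $\mathbf e$. Multiplying $h$ by a scalar function multiplies $\gamma_2$ by the value of that function at $\lambda_*$. Also $\gamma_1^\dagger\gamma_2=|\gamma_1|^2$ when $s=0$. Hence $\mathcal L(I)=\ii/(\xi_*-\lambda_*)\ne0$. The sum of $\mathcal L(I+\mathbf e\mathbf e^\dagger)$ over an orthonormal basis is $(n+1)\mathcal L(I)$, which proves the claim.

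Fix such $\mathbf e$ and $\epsilon$, and then choose $\theta$ so that
\begin{equation}\label{choice}
(1+\ii\theta)\chi_1\ne\chi_2 .
\end{equation}
We take all the perturbations so small that, for small $s$, the datum $q_0$ lies in the prescribed neighborhood and $C\varepsilon\le c_*/2$ in \eqref{modulated}. Suppose, for a contradiction, that $\|q(T)-q^+(T)\|_{L^\infty}<c_*$ along a sequence $s\to0$.

\emph{Step 2: $h^+$ has bounded representatives.} By Lemma \ref{L-darboux}(iii), $q_{p,h_\xi}(x,T)\to0$ as $x\to+\infty$, uniformly in $s$. By \eqref{modulated}, there is $x_0$ independent of $s$ such that $|q^+(x,T)|\le2c_*$ for $x\ge x_0$.

Let $\mu$ be the Jost matrix of $q^+(T)$, and let $\lambda\in U_*$, so that $2c_*\le v/2$. As long as $\mu_{22}$ is invertible on $[x,\infty)$, the row $\varrho=\mu_{12}\mu_{22}^{-1}$ solves a Riccati equation, which gives
\[
|\varrho(x)|\le\int_x^\infty\ee^{-2v(y-x)}|q^+|\,(1+|\varrho|^2)\dd y,\qquad\partial_x\mu_{22}=\ii(q^+)^\dagger\varrho\,\mu_{22}.
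\]
A continuity argument from $x=+\infty$ shows that $\mu_{22}$ is invertible and $|\varrho|\le1/2$ on $[x_0,\infty)$. By the inequalities of Young and Gronwall, $|\mu_{22}(x_0)^{-1}|\le\exp(\|q^+\|_2^2/v)$. The mass $\|q^+\|_2^2$ is four times the sum of the imaginary parts of the eigenvalues, so it is bounded. By \eqref{kernel}, the function $-\ee^{-2\ii\vartheta}\mu_{22}^{-1}\mu_{21}$, evaluated at $(x_0,T)$, represents $h^+$ on $U_*$. It is bounded uniformly in $s$.

Applying the first $l$ factors and using \eqref{hplus2}, we obtain uniformly bounded holomorphic functions $H_s$ on $U_*$ such that
\begin{equation}\label{match}
\gamma_k[H_s]=\gamma_k[g_{\xi_k}],\qquad\xi_k=\re\lambda_k,\qquad k=1,2,3 .
\end{equation}
Along a subsequence, $H_s\to H$ uniformly near $\lambda_*$, and $H(\lambda_*)=\gamma_1\ne0$.

\emph{Step 3: the contradiction.} Letting $s\to0$ in \eqref{match} gives $\gamma_k[H]=\gamma_k$ for $k=1,2,3$. So the functions $N_k=H^{(k-1)}-g_{\xi_*}^{(k-1)}$ vanish at $\lambda_*$ for $k=1,2,3$, and $N_{k+1}=F_kN_k$ for $k=1,2$. The condition $N_{k+1}(\lambda_*)=0$ says that $(I-\Pi_k)N_k'(\lambda_*)=0$. Hence
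\[
N_k'(\lambda_*)=c_k\gamma_k,\qquad k=1,2,
\]
for some scalars $c_k$. Since $\Pi_1N_2=\Pi_1N_1$ and $\Pi_1\gamma_2=\gamma_1$, we have $c_1=c_2$.

For every $w$, the recursion gives $\gamma_k[w]^\dagger\gamma_{k+1}[w]=\gamma_k[w]^\dagger w^{(k-1)}(\lambda_{k+1})$. Apply this, for $s>0$, to $w=H_s$ and to $w=g_{\xi_k}$, which have the same $k$-th vector. Subtracting and using \eqref{match}, we get
\[
\gamma_k[H_s]^\dagger\bigl(\gamma_{k+1}[g_{\xi_{k+1}}]-\gamma_{k+1}[g_{\xi_k}]\bigr)=\gamma_k[H_s]^\dagger\bigl(H_s^{(k-1)}-g_{\xi_k}^{(k-1)}\bigr)(\lambda_{k+1}).
\]
The function in the last bracket vanishes at $\lambda_k$. Divide by $s$ and let $s\to0$. By Lemma \ref{L-darboux}(ii),
\[
\chi_k\re(z_{k+1}-z_k)=c_k(z_{k+1}-z_k),\qquad k=1,2 .
\]
Thus $\chi_1=c_1$ and $\chi_2=(1+\ii\theta)c_2$, which contradicts \eqref{choice}. So $\|q(T)-q^+(T)\|_{L^\infty}\ge c_*$ for all small $s$.

\emph{Step 4: uniqueness of $q^+$.} Fix such an $s$. Let $q'$ be a multi-soliton with $\|q'(t)-q^+(t)\|_{L^\infty}=\oo(t^{-1/2})$. By Lemma \ref{L-sep} with $p_M=1$, both functions tend to zero in $L^1$ outside a set of measure $\oo(\log t)$. Hence $\|q'(t)-q^+(t)\|_{L^1}\to0$. On $\R$ the coefficient $a$ is conserved, and by Duhamel's formula it is $1$-Lipschitz in the $L^1$ norm of the potential. So $q'=q_{p,h'}$ with the same $p$.

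All zeros of $p$ have distinct real parts. By Lemma \ref{L-sep}, near the $j$-th ray $q'$ and $q^+$ are asymptotic to single solitons, whose norming constants are the same nonzero multiple of $\gamma_j[h']$ and $\gamma_j[h^+]$. These vectors must therefore agree for every $j$. Hence $h'\equiv h^+\pmod p$, and $q'=q^+$.
\end{proof}

\section*{Appendix A}
We prove the two sharpness statements made after Theorem \ref{T1}. It suffices to take $n=1$, since scalar solutions are solutions of \eqref{CNLS} with one nonzero component. For data without spectral singularities, let $\mathfrak r(t;q_0)$ be the $L^\infty(\R)$ norm of the remainder in \eqref{expansion}, with $K=\R$.

\begin{lemma}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $s>1/2$. On every small ball about $0$ in $H^1\cap L^{2,s}$, we have $\sup_{q_0}\mathfrak r(t;q_0)\gtrsim t^{-1/4-s/2}$ for large $t$.
\item For every positive function $\eta(t)\to0$ there is $q_0\in L^1\cap H^1$, with $Z$ consisting of one simple eigenvalue, such that $\mathfrak r(t;q_0)\ne\oo(\eta(t))$.
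\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $\phi\in C_c^\infty$ with $\int\phi=0$ and $(\ee^{\ii\partial_x^2/2}\phi)(0)=1$. Let $q_0(y)=\epsilon t^{-1/2}\phi(y/\sqrt t)$, where $\epsilon=ct^{1/4-s/2}$. For small $c$ this datum lies in the ball. By scaling and the local theory in $H^1$, $q(0,t)=t^{-1/2}(\epsilon+\oo(\epsilon^3))$. On the other hand, $p=1$ and $b(0)=\oo(\epsilon^3)$. So the main term of \eqref{expansion} at $x=0$ has modulus $\sqrt{\nu(0)/t}=\oo(\epsilon^3t^{-1/2})$. Both moduli are continuous in $x$, and (i) follows.

(ii) We may assume $\eta(t)\ge t^{-1/2}$. Let $\mathcal G\subset L^1\cap H^1$ be the open set of data for which $Z$ is one simple eigenvalue. Suppose the claim is false. By Proposition \ref{P-freeze}(i), $\mathcal G$ is then the union over $k\in\mathbb N$ of the relatively closed sets
\[
\{q_0\in\mathcal G:\ \|q(t)-q^+(t)\|_{L^\infty}\le k\eta(t)\text{ for all }t\ge k\}.
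\]
By Baire's theorem, one of them contains a ball about some $f\in C_c^\infty$. It therefore contains $f+\phi(\cdot-R)$ for all $R$, where $\phi\in C_c^\infty$ is fixed, small and nonzero.

Let $R\to\infty$. At each fixed $x$, the column $\mu_1$ is eventually that of $f$, while $\mu_2$ tends to that of $f$ multiplied by $a_\phi$, locally uniformly in $\C_+$. So $a\to a_fa_\phi$, the eigenvalue tends to the eigenvalue $\lambda_1$ of $f$, and $h\to h_f/a_\phi$ there. The functions $\nu$ are bounded in $L^1\cap L^\infty$ and their Poisson integrals converge, so $\nu\rightharpoonup\nu_f+\nu_\phi$ in $L^2$. Since $h^+=a_La_R^{-1}h$, with $\xi$ the real part of the eigenvalue, we obtain
\[
h^+\longrightarrow h_f^+\exp\Bigl(-2\ii\int_{\re\lambda_1}^\infty\frac{\nu_\phi(s)\dd s}{s-\lambda_1}\Bigr).
\]
The exponential has modulus greater than one, because $b_\phi$ is entire and not identically zero.

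Meanwhile the data converge weakly to $f$ in $H^1$. By compactness and uniqueness, the solutions converge locally uniformly to the solution with datum $f$. Passing to the limit in the estimate, we find that this solution is asymptotic in $L^\infty$ to two solitons with the same eigenvalue and different centers. This is impossible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Man} S.V. Manakov, On the theory of two-dimensional stationary self-focusing of electromagnetic waves, \emph{Sov. Phys. JETP} 38 (1974), 248--253.
\bibitem{Tsu} Y. Tsutsumi, $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups, \emph{Funkcial. Ekvac.} 30 (1987), 115--125.
\bibitem{DZ93} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993), 295--368.
\bibitem{DZ03} P. Deift and X. Zhou, Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space, \emph{Comm. Pure Appl. Math.} 56 (2003), 1029--1077.
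\bibitem{DP} P. Deift and J. Park, Long-time asymptotics for solutions of the NLS equation with a delta potential and even initial data, \emph{Int. Math. Res. Not.} 2011, 5505--5624.
\bibitem{DM} M. Dieng and K.D.T.-R. McLaughlin, Long-time asymptotics for the NLS equation via $\bar\partial$ methods, arXiv:0805.2807.
\bibitem{BJM} M. Borghese, R. Jenkins and K.D.T.-R. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schr\"odinger equation, \emph{Ann. Inst. H. Poincar\'e C} 35 (2018), 887--920; arXiv:1604.07436.
\bibitem{GL} X. Geng and H. Liu, The nonlinear steepest descent method to long-time asymptotics of the coupled nonlinear Schr\"odinger equation, \emph{J. Nonlinear Sci.} 28 (2018), 739--763.
\bibitem{HLZ} Y. Huang, L. Ling and X. Zhang, Long-time asymptotics of the coupled nonlinear Schr\"odinger equation in a weighted Sobolev space, \emph{Physica D} 489 (2026), 135138.
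\bibitem{LY} Z. Lin and Z. Yan, Long-time asymptotics of solutions for any $n$-component focusing nonlinear Schr\"odinger equations in spacetime solitonic regions, \emph{Stud. Appl. Math.} 155 (2025), e70093.
\bibitem{HLS} Y. Huang, L. Ling and H. Su, Asymptotic stability of multi-solitons for coupled nonlinear Schr\"odinger equations via the $\bar\partial$-method, arXiv:2609.16480.
\bibitem{Zhou} X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, \emph{Comm. Pure Appl. Math.} 42 (1989), 895--938.
\bibitem{WCF} Z. Wang, M. Chen and E. Fan, Long time asymptotics for the focusing nonlinear Schr\"odinger equation in the solitonic region with the presence of high-order discrete spectrum, arXiv:2104.07301.
\bibitem{Kam} S. Kamvissis, Long time behavior for the focusing nonlinear Schroedinger equation with real spectral singularities, \emph{Comm. Math. Phys.} 180 (1996), 325--341.
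\bibitem{CP} S. Cuccagna and D.E. Pelinovsky, The asymptotic stability of solitons in the cubic NLS equation on the line, \emph{Appl. Anal.} 93 (2014), 791--822.
\bibitem{Saa} A. Saalmann, Asymptotic stability of $N$-solitons in the cubic NLS equation, \emph{J. Hyperbolic Differ. Equ.} 14 (2017), 455--485.
\bibitem{KT} H. Koch and D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352.
\bibitem{Its} A.R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, \emph{Soviet Math. Dokl.} 24 (1981), 452--456.
\bibitem{BM} D. Bilman and P.D. Miller, A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation, \emph{Comm. Pure Appl. Math.} 72 (2019), 1722--1805.
\bibitem{Pot} V.P. Potapov, The multiplicative structure of $J$-contractive matrix functions, \emph{Amer. Math. Soc. Transl. (2)} 15 (1960), 131--243.
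\bibitem{CZ} V. Caudrelier and Q.C. Zhang, Yang--Baxter and reflection maps from vector solitons with a boundary, \emph{Nonlinearity} 27 (2014), 1081--1103.
\bibitem{APT} M.J. Ablowitz, B. Prinari and A.D. Trubatch, \emph{Discrete and Continuous Nonlinear Schr\"odinger Systems}, Cambridge University Press, 2004.
\bibitem{FT} L.D. Faddeev and L.A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.
\bibitem{RR} M. Rosenblum and J. Rovnyak, \emph{Hardy Classes and Operator Theory}, Oxford University Press, 1985.
\end{thebibliography}
\end{document}
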